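\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2.6cm,right=2.6cm,top=3cm,bottom=3cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^N}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short construction of bubble towers]
{A short construction of sign-changing bubble towers for a Paneitz-type problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}: Chen and Huang showed that the critical biharmonic equation with Navier conditions, in a bounded domain of $\R^N$, $N\ge5$, with a small ball removed, has solutions shaped like a tower of any number of bubbles of alternating sign. We give a short proof of this theorem. The solution is split exactly into pieces, each of which solves a one-bubble equation on the sphere with an almost constant coefficient, and Schauder's theorem finds all the pieces at once. No linear theory at the tower and no energy expansion are needed. The proof also gives the pointwise profile in the whole domain.

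\vspace{3mm}
\noindent{\bf Keywords}: Biharmonic equation; critical exponent; pierced domain; bubble towers; fixed point method.

\section{Introduction and statement of main result}

Let $\Omega\subset\R^N$ be a bounded domain, $N\ge5$, let $\xi_0\in\Omega$, and put $\Omega_\eps=\Omega\setminus\overline{B(\xi_0,\eps)}$ and $p=\frac{N+4}{N-4}$. The subject of this article is the problem
\begin{equation}\label{P}
\begin{cases}
\Delta^2u=|u|^{p-1}u&\text{in }\Omega_\eps,\\
u=\Delta u=0&\text{on }\partial\Omega_\eps,
\end{cases}
\end{equation}
for small $\eps>0$. It is the flat model of the critical equation for the conformally covariant operator of Paneitz \cite{Pa} and Branson \cite{Br}. Boundary values are taken in the $H^1$ sense, so no regularity of $\partial\Omega$ is required. Our solutions satisfy $u\in C^4(\Omega_\eps)$ and $u,\Delta u\in H^1_0(\Omega_\eps)\cap L^\infty(\Omega_\eps)$. They are therefore classical up to the boundary when $\partial\Omega$ is smooth.

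For the second order analogue of \eqref{P}, Coron \cite{Co} found that a small hole creates a positive solution. Towers of bubbles with alternating signs were built around such a hole by Musso and Pistoia \cite{MP} in symmetric domains, and by Ge, Musso and Pistoia \cite{GMP} in general ones.

In the fourth order case, Ebobisse and Ould Ahmedou \cite{EO} obtained a positive solution in domains with nontrivial homology. Alarc\'on and Pistoia \cite{AP} constructed a one-bubble solution of \eqref{P} and predicted that towers exist as well. Chen and Huang \cite{CH} confirmed this by a Lyapunov--Schmidt reduction. They invert the linearized operator at the whole tower by a blow-up argument, estimate the error on a family of annuli in three ranges of dimensions, and expand the reduced energy in $C^1$. We know of no other proof.

The bubbles centered at $\xi_0$ are the solutions $\alpha_NU_\delta$ of $\Delta^2u=u^p$ in $\R^N$ (see \cite{Lin}), where
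\[
U_\delta(x)=\Big(\frac{\delta}{\delta^2+|x-\xi_0|^2}\Big)^{\frac{N-4}2},\qquad
\alpha_N=\big(N(N-4)(N-2)(N+2)\big)^{\frac{N-4}8}.
\]
For $w\in C^3(\R^N)$ we put $P_\eps w=w-h$ in $\Omega_\eps$, where $h$ is biharmonic in $\Omega_\eps$ with $h=w$ and $\Delta h=\Delta w$ on $\partial\Omega_\eps$. We put $P_\eps w=0$ outside $\Omega_\eps$. Let $H$ be the regular part of the Green function with pole $\xi_0$, that is, the biharmonic function in $\Omega$ with the same Navier data as $|x-\xi_0|^{4-N}$. By the maximum principle, $H$ lies between two positive constants and $\Delta H$ is bounded.

\begin{theorem}\label{main}
Let $N\ge5$ and $k\ge1$. There are $d_1,\dots,d_k>0$, depending only on $N$, $k$ and $H(\xi_0)$, and there is $\eps_0>0$, with the following property. Put
\begin{equation}\label{delta}
\delta_i=d_i\,\eps^{\frac{2i-1}{2k}\theta},\qquad \theta=\frac{2k(N-2)}{2k(N-2)-2}.
\end{equation}
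For every $\eps\in(0,\eps_0)$, problem \eqref{P} has a pair of solutions $\pm u_\eps$ with
\begin{equation}\label{point}
u_\eps(x)=\alpha_N\sum_{i=1}^k(-1)^{i+1}\Big(\frac{\delta_i}{\delta_i^2+|x-\xi_0|^2}\Big)^{\frac{N-4}2}\big(\chi_\eps(x)+o(1)\big),
\end{equation}
where each $o(1)$ tends to zero uniformly in $\Omega_\eps$ as $\eps\to0$, and
\[
\chi_\eps(x)=1-|x-\xi_0|^{N-4}H(x)-\Big(\frac{\eps}{|x-\xi_0|}\Big)^{N-2}.
\]
In particular, the last factor in \eqref{point} is $1+o(1)$ for $\eps\ll|x-\xi_0|\ll1$, and $u_\eps$ has the sign $(-1)^{i+1}$ on the sphere $|x-\xi_0|=\delta_i$. Moreover,
\begin{equation}\label{energy}
\Big\|\Delta\Big(u_\eps-\alpha_N\sum_{i=1}^k(-1)^{i+1}P_\eps U_{\delta_i}\Big)\Big\|_{L^2(\Omega_\eps)}\to0 .
\end{equation}
\end{theorem}

\begin{remark}
As printed, \cite[Theorem 1.1]{CH} states \eqref{point} on compact subsets of $\Omega$, with $\theta$ and $\chi_\eps$ replaced by $1$ and with $d_i$ depending only on $N$ and $k$. That wording needs three corrections, and it is the corrected statement that we prove.

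(a) The factor $\theta$ is missing only from the statement. The proof in \cite{CH} uses the exponents in \eqref{delta} throughout (see Section 2 there). For $k=1$ they give the exponent $\frac{N-2}{2(N-3)}$ of \cite[Section 2]{AP}.

(b) The numbers $d_i$ in \cite{CH} form a critical point of a function that contains $H(\xi_0)$, and they depend on this value.

(c) No solution satisfies \eqref{point} with $\chi_\eps=1$ up to the hole: on $\partial B(\xi_0,\eps)$ the left side vanishes, while the $k$-th term dominates the right side. At a fixed distance from $\xi_0$, the projected bubbles used in \cite{CH} follow the Green function rather than $|x-\xi_0|^{4-N}$. The factor $\chi_\eps$ records these two effects.

The argument of \cite{CH} produces solutions with the asymptotics \eqref{energy}. Theorem \ref{main} contains that conclusion and adds the pointwise formula in all of $\Omega_\eps$.
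\end{remark}

Our proof rests on one observation. Given positive functions $u_1,\dots,u_k$ on $\R^N$, put
\[
u=\sum_{i=1}^k(-1)^{i+1}P_\eps u_i,\qquad Q=\frac{|u|^{p-1}u}{u_1^p+\dots+u_k^p}.
\]
If $\Delta^2u_i=(-1)^{i+1}Q\,u_i^p$ in $\R^N$ for every $i$, then $u$ solves \eqref{P}. When the $u_i$ are close to bubbles of very different sizes, the coefficient $(-1)^{i+1}Q$ is bounded, and it is close to $1$ at the scale of $u_i$. Each equation is thus a small perturbation of one fixed equation on the sphere, and the ordinary implicit function theorem applies to it. The other bubbles, the hole and $\partial\Omega$ enter only through $Q$. Their effect is computed by dominated convergence, in the same way for all $N\ge5$.

Several ingredients come from earlier work. The scales and centers are those of \cite{CH}, which follows \cite{GMP}. The comparison function in Lemma \ref{proj} is the leading part of the one in \cite[Proposition 2.1]{AP}. Proposition \ref{one} is the usual reduction for perturbative prescribed curvature problems, as in \cite{CY,DMO}. Using one equation for each bubble, and solving for functions and parameters in one fixed point argument, is familiar from inner--outer gluing \cite{DMW,SWZ}. For Yamabe-type towers, a splitting of the remainder into $k$ parts appears in \cite{MPV}, and pointwise control was obtained through a weighted linear theory in \cite{Pr}. The new point is the splitting by $Q$, which needs neither cut-off functions nor an outer problem. Besides textbook elliptic theory and functional analysis, we quote only the classical identity \eqref{conf}.

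Section \ref{prel} sets up the notation and estimates the projection. In Section \ref{scheme} we deduce Theorem \ref{main} from two propositions, which are proved in Sections \ref{red} and \ref{exp}.

\section{Preliminaries}\label{prel}

We take $\xi_0=0$, fix an exponent $r>N$, and write
\[
m=\tfrac{N-4}2,\qquad \gamma=\alpha_N^{p-1},\qquad f(t)=|t|^{p-1}t,\qquad s_i=(-1)^{i+1}.
\]
We shall solve $\Delta^2u=\gamma f(u)$ and take $u_\eps=\alpha_Nu$. Constants $C$ do not depend on $\eps$. Let
\[
U(y)=(1+|y|^2)^{-m},\qquad Y(y)=-\frac{\Delta U(y)}{4m}=\frac{\frac N2+|y|^2}{(1+|y|^2)^{N/2}},\qquad
U_{\mu,\sigma}(x)=\mu^{-m}U\Big(\frac x\mu-\sigma\Big).
\]
Thus $U_\delta=U_{\delta,0}$. Note also that $-\Delta|y|^{4-N}=4m|y|^{2-N}$.

Let $\pi:\R^N\to\Sp\subset\R^N\times\R$ be the inverse stereographic projection,
\[
\pi(y)=(\pi'(y),\pi^0(y))=\Big(\frac{2y}{1+|y|^2},\frac{|y|^2-1}{1+|y|^2}\Big).
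\]
For $z=\pi(y)$ the volume element is $dz=2^NU^{p+1}dy$. The Paneitz operator of the round sphere, normalized so that $\mathcal L1=1$, is
\[
\mathcal L=\Big(1-\frac{4\Delta_{\Sp}}{N(N-2)}\Big)\Big(1-\frac{4\Delta_{\Sp}}{(N+2)(N-4)}\Big).
\]
Its conformal covariance \cite{Pa,Br} says that, for $v\in W^{4,r}(\Sp)$,
\begin{equation}\label{conf}
\Delta^2\big(U\cdot(v\circ\pi)\big)=\gamma\,U^p\cdot(\mathcal Lv)\circ\pi\qquad\text{in }\R^N.
\end{equation}

To $v\in C^3(\Sp)$ we associate the perturbed bubble
\[
W[v,\mu,\sigma](x)=U_{\mu,\sigma}(x)\,v\big(\pi(x/\mu-\sigma)\big).
\]
We have $|D^j\pi|\le C(1+|y|)^{-1-j}$ for $j=1,2$, and $-\Delta U$ is comparable to $(1+|y|)^{2-N}$. Hence, by the product rule, $w=W[v,\mu,\sigma]$ satisfies
\begin{equation}\label{rel}
\Big|\frac{w}{U_{\mu,\sigma}}-1\Big|+\Big|\frac{\Delta w}{\Delta U_{\mu,\sigma}}-1\Big|\le C\|v-1\|_{C^3}\qquad\text{in }\R^N.
\end{equation}

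\begin{lemma}\label{proj}
Let $|\sigma|\le1$, $w=W[v,\mu,\sigma]$, $h=w-P_\eps w$, and
\[
g(x)=\mu^mH(x)+\eps^{N-2}\Big(\frac{Y(\sigma)}{\mu^{m+2}|x|^{N-4}}+\frac{U(\sigma)}{\mu^m|x|^{N-2}}\Big).
\]
As $\mu+\eps/\mu+\|v-1\|_{C^3}\to0$, we have, uniformly in $\Omega_\eps$ and in $\sigma$,
\begin{equation}\label{hg}
h=(1+o(1))\,g,\qquad P_\eps w=(\chi_\eps+o(1))\,U_{\mu,\sigma}.
\end{equation}
\end{lemma}

\begin{proof}
Both $h$ and $g$ are biharmonic in $\Omega_\eps$. By \eqref{rel} and the definition of $g$, each of the pairs $(h,-\Delta h)$ and $(g,-\Delta g)$ equals
\begin{align*}
&\big(\mu^{-m}(U(\sigma)+o(1)),\ 4m\mu^{-m-2}(Y(\sigma)+o(1))\big)&&\text{on }|x|=\eps,\\
&\big(\mu^m(|x|^{4-N}+o(1)),\ 4m\mu^m(|x|^{2-N}+o(1))\big)&&\text{on }\partial\Omega.
\end{align*}
So there is a positive number $\omega=o(1)$ such that the functions $\varphi=\omega g\pm(h-g)$ satisfy $\varphi\ge0$ and $-\Delta\varphi\ge0$ on $\partial\Omega_\eps$. The maximum principle, applied first to $-\Delta\varphi$ and then to $\varphi$, gives $\varphi\ge0$ in $\Omega_\eps$. This is the first claim.

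With $y=x/\mu$,
\[
\frac{g(x)}{U_{\mu,\sigma}(x)}=(\mu^2+|x-\mu\sigma|^2)^mH(x)+\Big(\frac\eps{|x|}\Big)^{N-2}\,\frac{Y(\sigma)|y|^2+U(\sigma)}{U(y-\sigma)}.
\]
The first term is $|x|^{N-4}H(x)+o(1)$. The last fraction is $1+O(|y|+|y|^{N-2})$, so for $|x|\ge\eps$ the second term is $(\eps/|x|)^{N-2}+O(\eps/\mu)$. Thus $g/U_{\mu,\sigma}=1-\chi_\eps+o(1)$. Since $\chi_\eps$ is uniformly bounded in $\Omega_\eps$, the second claim follows.
\end{proof}

We now describe the unknowns. They are $v=(v_1,\dots,v_k)\in C^3(\Sp)^k$, with each $v_i$ close to $1$, and $\zeta=(\lambda,\sigma)\in(0,\infty)^k\times(\R^N)^k$. Put
\[
\mu_i=\lambda_i\,\eps^{\frac{2i-1}{2k}\theta},\qquad \eta=\eps^{\frac{N-4}{2k}\theta},
\]
\[
t_0=H(0)\lambda_1^{2m},\qquad t_i=(\lambda_{i+1}/\lambda_i)^m\quad(1\le i<k),\qquad t_k=\lambda_k^{2-N}.
\]
Then
\begin{equation}\label{scales}
H(0)\mu_1^{2m}=t_0\eta,\qquad(\mu_{i+1}/\mu_i)^m=t_i\eta\quad(1\le i<k),\qquad(\eps/\mu_k)^{N-2}=t_k\eta,
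\end{equation}
and the last identity is the reason for the value of $\theta$. Define
\begin{equation}\label{ansatz}
u_i=W[v_i,\mu_i,\sigma_i],\qquad u=\sum_{i=1}^ks_iP_\eps u_i,\qquad Q=\frac{f(u)}{u_1^p+\dots+u_k^p},
\end{equation}
and define $e_i=e_i(v,\zeta)$ almost everywhere on $\Sp$ by
\[
e_i(\pi(y-\sigma_i))=s_iQ(\mu_iy)-1.
\]
It is enough to solve the system
\begin{equation}\label{system}
\mathcal Lv_i=(1+e_i)\,v_i^p\quad\text{on }\Sp,\qquad v_i\in W^{4,r}(\Sp),\qquad i=1,\dots,k.
\end{equation}
Indeed, \eqref{conf} and scaling then give $\Delta^2u_i=\gamma s_iQu_i^p$ in $\R^N$, whence
\[
\Delta^2u=\gamma Q\sum_{i=1}^ku_i^p=\gamma f(u)\qquad\text{in }\Omega_\eps.
\]
By construction $u$ and $\Delta u$ lie in $H^1_0(\Omega_\eps)\cap L^\infty(\Omega_\eps)$. Since $f(u)\in C^1(\Omega_\eps)$, we also have $u\in C^4(\Omega_\eps)$.

\section{Scheme of the proof}\label{scheme}

The first proposition solves one equation of \eqref{system}, for a given coefficient, up to a linear function of $z$. It does not involve $\eps$, $k$ or $\Omega$. We write $\|\cdot\|_q$ for the norm of $L^q(\Sp)$.

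\begin{proposition}\label{one}
There is a continuous map $e\mapsto(V(e),c(e))\in W^{4,r}(\Sp)\times\R^{N+1}$, defined near $0$ in $L^r(\Sp)$, such that
\[
\mathcal LV(e)=(1+e)V(e)^p-c(e)\cdot z,\qquad\|V(e)-1\|_{W^{4,r}}\le C\|e\|_r,
\]
\[
c(e)=\frac{N+1}{|\Sp|}\int_{\Sp}e\,z\,dz+O(\|e\|_2^2).
\]
\end{proposition}

The second proposition describes the coefficients $e_i$. With the convention $\sigma_0=0$, define $F=(F_1,\dots,F_k)$, where $F_i=(F_i',F_i^0)\in\R^N\times\R$, by
\begin{align*}
F_i'(\zeta)&=t_i\nabla U(\sigma_i),& F_i^0(\zeta)&=m\,t_{i-1}U(\sigma_{i-1})-m\,t_iU(\sigma_i)-\sigma_i\cdot F_i'\qquad(i<k),\\
F_k'(\zeta)&=t_k\nabla(UY)(\sigma_k),& F_k^0(\zeta)&=m\,t_{k-1}U(\sigma_{k-1})-(N-2)t_k(UY)(\sigma_k)-\sigma_k\cdot F_k'.
\end{align*}
Given a closed ball $\Lambda$ of parameters $\zeta$ on which all $\lambda_i>0$ and all $|\sigma_i|\le1$, put
\[
\mathcal C_\eps=\big\{v\in C^3(\Sp)^k:\ \|v_i-1\|_{C^3}\le\eta^{1/r}\text{ for all }i\big\}\times\Lambda .
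\]

\begin{proposition}\label{coef}
For small $\eps$, the maps $e_i:\mathcal C_\eps\to L^r(\Sp)$ are continuous. As $\eps\to0$, uniformly on $\mathcal C_\eps$,
\[
\|e_i\|_2^2+\|e_i\|_r^r=o(\eta),\qquad\int_{\Sp}e_i\,z\,dz=-b_N\,\eta\,\big(F_i(\zeta)+o(1)\big),
\]
where $b_N>0$ depends only on $N$.
\end{proposition}

We also need a nondegenerate zero of $F$.

\begin{lemma}\label{zero}
Let $\beta=\frac{N(N-2)}{N-4}$, and define $\tau>0$ and $d=(d_1,\dots,d_k)\in(0,\infty)^k$ by
\[
\tau^{2k(N-2)-2}=\beta^{N-4}H(0)^{N-2},\qquad d_i^{\,N-4}=\frac{\tau^{2i-1}}{H(0)}.
\]
Then $\zeta_*=(d,0)$ is a zero of $F$, and $J=DF(\zeta_*)$ is invertible.
\end{lemma}

\begin{proof}
For $\sigma=0$ and any $\lambda$, all $F_i'$ vanish, and
\[
F_i^0=m(t_{i-1}-t_i)\quad(i<k),\qquad F_k^0=m(t_{k-1}-\beta t_k).
\]
At $\lambda=d$ we have $t_0=\dots=t_{k-1}=\beta t_k=\tau$, so $F(\zeta_*)=0$.

Suppose that $J(\dot\lambda,\dot\sigma)=0$. The Hessians of $U$ and $Y$ at $0$ are negative multiples of the identity, and hence so is that of $UY$. The components $F_i'$ therefore give $\dot\sigma=0$. With $a_i=\dot\lambda_i/d_i$, the components $F_i^0$ now give
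\[
2m\,a_1=m(a_2-a_1)=\dots=m(a_k-a_{k-1})=-(N-2)a_k .
\]
Thus $a_i=(2i-1)a_1$ and $2m\,a_1=-(N-2)(2k-1)a_1$. It follows that $\dot\lambda=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
{\it Step 1: existence.} Choose the ball $\Lambda$ centered at $\zeta_*$, and so small that
\[
|\zeta-\zeta_*-J^{-1}F(\zeta)|\le\tfrac12|\zeta-\zeta_*|\qquad\text{on }\Lambda .
\]
By Propositions \ref{one} and \ref{coef}, there is a constant $b>0$ such that, uniformly on $\mathcal C_\eps$,
\begin{equation}\label{small}
\|V(e_i)-1\|_{W^{4,r}}=o(\eta^{1/r}),\qquad c(e_i)=-b\eta\,\big(F_i(\zeta)+o(1)\big).
\end{equation}
Define a continuous map $T(v,\zeta)=(\tilde v,\tilde\zeta)$ on the closed convex set $\mathcal C_\eps$ by
\[
\tilde v_i=V(e_i),\qquad\tilde\zeta=\zeta+\frac1{b\eta}\,J^{-1}\big(c(e_1),\dots,c(e_k)\big).
\]
By \eqref{small} and the choice of $\Lambda$,
\begin{equation}\label{half}
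|\tilde\zeta-\zeta_*|\le\tfrac12|\zeta-\zeta_*|+o(1).
\end{equation}
The embedding $W^{4,r}(\Sp)\subset C^3(\Sp)$ is compact. So \eqref{small} and \eqref{half} show that, for small $\eps$, $T$ maps $\mathcal C_\eps$ into a compact subset of $\mathcal C_\eps$. By Schauder's theorem, $T$ has a fixed point. At this point $c(e_i)=0$ and $v_i=V(e_i)$ for all $i$, so \eqref{system} holds. Hence $u_\eps=\alpha_Nu$ solves \eqref{P}, and so does $-u_\eps$.

{\it Step 2: the profile.} By \eqref{half}, the fixed points satisfy $\zeta\to\zeta_*$, that is, $\mu_i/\delta_i\to1$ and $\sigma_i\to0$. From \eqref{rel} and the formulas for $U$ and $Y$, the three ratios
\[
U_{\mu_i,\sigma_i}/U_{\delta_i},\qquad u_i/U_{\delta_i},\qquad\Delta u_i/\Delta U_{\delta_i}
\]
tend to $1$ uniformly in $\R^N$. The second formula in \eqref{hg} now gives \eqref{point}.

Finally, $\varphi=u_i-U_{\delta_i}$ satisfies $|\Delta\varphi|\le o(1)(-\Delta U_{\delta_i})$. The function $\Delta(\varphi-P_\eps\varphi)$ is harmonic in $\Omega_\eps$ with boundary values $\Delta\varphi$. It obeys the same bound, because $-\Delta U_{\delta_i}$ is superharmonic. Hence $\|\Delta P_\eps\varphi\|_{L^2(\Omega_\eps)}\le o(1)\|\Delta U\|_{L^2(\R^N)}$, which proves \eqref{energy}.
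\end{proof}

\section{The finite dimensional reduction}\label{red}

\begin{proof}[Proof of Proposition \ref{one}]
On spherical harmonics of degree $j$ we have $-\Delta_{\Sp}=j(j+N-1)$. So the eigenvalues of $\mathcal L$ increase strictly with $j$, and for $j=1$ the eigenvalue is
\[
\Big(1+\frac4{N-2}\Big)\Big(1+\frac{4N}{(N+2)(N-4)}\Big)=p .
\]
The kernel of the self-adjoint elliptic operator $\mathcal L-p$ therefore consists of the functions $c\cdot z$. Let $X=\{\phi\in W^{4,r}(\Sp):\int\phi\,z\,dz=0\}$. By $L^r$ elliptic theory and the Fredholm alternative,
\[
(\phi,c)\mapsto(\mathcal L-p)\phi+c\cdot z
\]
is an isomorphism from $X\times\R^{N+1}$ onto $L^r(\Sp)$. It is the derivative in $(\phi,c)$, at the origin, of
\[
(\phi,c,e)\mapsto\mathcal L(1+\phi)-(1+e)(1+\phi)^p+c\cdot z\in L^r(\Sp).
\]
This map vanishes at the origin, and it is $C^1$ nearby because $W^{4,r}\subset C^0$. The implicit function theorem gives a $C^1$ branch of zeros $(\phi(e),c(e))$ with $\|\phi\|_{W^{4,r}}\le C\|e\|_r$. We put $V(e)=1+\phi(e)$.

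Since $\|\phi\|_\infty$ is small, the equation gives the pointwise relation
\begin{equation}\label{lin}
(\mathcal L-p)\phi+c\cdot z=e+O(|e||\phi|+\phi^2).
\end{equation}
The two terms on the left are orthogonal in $L^2$, and $\phi$ is orthogonal to the kernel of $\mathcal L-p$. Hence
\[
\|\phi\|_2\le C\|(\mathcal L-p)\phi\|_2\le C\|e\|_2+C\|\phi\|_\infty\|\phi\|_2,
\]
and so $\|\phi\|_2\le C\|e\|_2$ when $\|e\|_r$ is small. Multiplying \eqref{lin} by $z$ and integrating, we obtain $\frac{|\Sp|}{N+1}\,c=\int e\,z\,dz+O(\|e\|_2^2)$.
\end{proof}

\section{Expansion of the coefficients}\label{exp}

We fix $i$ and work at the scale $\mu_i$, writing $\hat w(y)=\mu_i^mw(\mu_iy)$ for any function $w$. Let $h_l=u_l-P_\eps u_l$ on $\R^N$. By \eqref{ansatz},
\[
s_i\hat u=\hat u_i-R,\qquad\text{where}\quad R=-\sum_{l\ne i}s_is_l\,\hat u_l+\sum_{l=1}^ks_is_l\,\hat h_l .
\]
All estimates in this section are uniform on $\mathcal C_\eps$. By \eqref{scales}, Lemma \ref{proj} applies to each $u_l$.

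\begin{lemma}\label{inter}
For small $\eps$ and all $y\ne0$,
\begin{equation}\label{dom}
\sum_{l\ne i}\hat u_l(y)+\sum_{l=1}^k|\hat h_l(y)|\le C\eta\,(1+|y|^{2-N}).
\end{equation}
For each fixed $y\neq0$ we have $R(y)=\eta\,(\Theta(y)+o(1))$, where $\Theta(y)=A+B|y|^{4-N}+D|y|^{2-N}$ and
\[
A=t_{i-1}U(\sigma_{i-1}),\qquad(B,D)=\begin{cases}(t_i,\,0)&\text{if }i<k,\\ (t_kY(\sigma_k),\,t_kU(\sigma_k))&\text{if }i=k.\end{cases}
\]
\end{lemma}

\begin{proof}
We have $\hat u_l(y)=(1+o(1))(\mu_i/\mu_l)^mU(\mu_iy/\mu_l-\sigma_l)$ uniformly in $y$. Also $U\le1$, and $U(x-\sigma_l)\le C|x|^{4-N}$. This gives the following bounds for all $y\ne0$, and expansions for fixed $y\ne0$:
\begin{align*}
l<i:&\quad\hat u_l\le C(\mu_i/\mu_l)^m,&&\hat u_l=(\mu_i/\mu_l)^m\big(U(\sigma_l)+o(1)\big),\\
l>i:&\quad\hat u_l\le C(\mu_l/\mu_i)^m|y|^{4-N},&&\hat u_l=(\mu_l/\mu_i)^m\big(|y|^{4-N}+o(1)\big).
\end{align*}
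By \eqref{scales}, the prefactors are of order $\eta^{|l-i|}$. So these terms obey \eqref{dom}, and only $l=i\pm1$ contribute to $\Theta$. For these indices $-s_is_l=1$. They contribute $A$ if $i>1$, and $B|y|^{4-N}$ if $i<k$.

Next put $\eps_l=\eps/\mu_l$. Where $\mu_iy\in\Omega_\eps$, Lemma \ref{proj} gives, uniformly,
\[
\hat h_l(y)=(1+o(1))\Big[(\mu_i\mu_l)^mH(\mu_iy)+\eps_i^m\eps_l^{m+2}\,\frac{Y(\sigma_l)}{|y|^{N-4}}+\eps_i^{m+2}\eps_l^m\,\frac{U(\sigma_l)}{|y|^{N-2}}\Big].
\]
This covers any fixed $y\ne0$ once $\eps$ is small. Elsewhere $h_l=u_l$. Outside $\Omega$ we have $u_l\le C\mu_l^m$, and in the hole we have $u_l\le C\mu_l^{-m}(\eps/|x|)^{N-2}$. Thus, where $\mu_iy\notin\Omega_\eps$,
\[
0<\hat h_l(y)\le C(\mu_i\mu_l)^m+C\eps_i^{m+2}\eps_l^m|y|^{2-N}.
\]
By \eqref{scales}, $(\mu_i\mu_l)^m=o(\eta)$ unless $i=l=1$, in which case it equals $t_0\eta/H(0)$. Likewise, $\eps_i^m\eps_l^{m+2}$ and $\eps_i^{m+2}\eps_l^m$ are $o(\eta)$ unless $i=l=k$, in which case both equal $t_k\eta$. So the terms $\hat h_l$ obey \eqref{dom}. They contribute $A$ if $i=1$, and $B|y|^{4-N}+D|y|^{2-N}$ if $i=k$.
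\end{proof}

\begin{proof}[Proof of Proposition \ref{coef}]
{\it Step 1: continuity.} Fix $\eps$. The positive functions $u_l\in C^2(\overline\Omega)$ depend continuously on $(v,\zeta)$, and $\|P_\eps w\|_{L^\infty}\le C\|w\|_{C^2(\overline\Omega)}$ by the maximum principle. Hence $Q$, which vanishes outside $\Omega$, depends continuously on $(v,\zeta)$ in $L^r(\R^N)$. Translations and dilations act continuously on this space, and $dz\le2^Ndy$. So $e_i$ is continuous with values in $L^r(\Sp)$.

{\it Step 2: size.} Write $E(y)=s_iQ(\mu_iy)-1=e_i(\pi(y-\sigma_i))$. Then
\begin{equation}\label{E}
E=\frac{f(1-R/\hat u_i)}{1+\sum_{l\ne i}(\hat u_l/\hat u_i)^p}-1,\qquad\hat u_i(y)=(1+o(1))\,U(y-\sigma_i).
\end{equation}
Let $\rho(y)=|y|^{2-N}+|y|^{N-4}$. By \eqref{dom}, the quotients $|R|/\hat u_i$ and $\hat u_l/\hat u_i$, $l\ne i$, are at most $C\eta\rho$. So $|E|\le C\eta\rho$ where $\eta\rho\le1$. On the other hand, \eqref{hg} gives $|P_\eps u_l|\le Cu_l$, so $|Q|\le C$ everywhere. Therefore
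\begin{equation}\label{key}
|E|\le C\min\{1,\eta\rho\}.
\end{equation}
Now $\rho\,U^{p+1}=\rho\,(1+|y|^2)^{-N}$ is integrable on $\R^N$, and $U(y-\sigma_i)\le CU(y)$. For every $q>1$, dominated convergence gives
\[
\frac1\eta\,\|e_i\|_q^q\le C\int_{\R^N}\min\{1,\eta\rho\}^{q-1}\rho\,U^{p+1}\,dy\to0 .
\]

{\it Step 3: first moments.} For fixed $y\ne0$, the denominator in \eqref{E} is $1+O(\eta^p)$. Lemma \ref{inter} thus yields
\[
\frac{E(y)}\eta=-\frac{p\,\Theta(y)}{U(y-\sigma_i)}+o(1).
\]
Both fractions are bounded by $C\rho$. Dominated convergence, along any sequence $\eps\to0$ and any choice of points of $\mathcal C_\eps$, gives
\begin{equation}\label{mom}
\frac1\eta\int_{\Sp}e_i\,z\,dz=-2^Np\int_{\R^N}\Theta(y)\,(U^p\pi)(y-\sigma_i)\,dy+o(1).
\end{equation}

It remains to evaluate this integral. With $\kappa=\int_{\R^N}U^p$, we have
\[
U^p*|\cdot|^{4-N}=\kappa U,\qquad U^p*|\cdot|^{2-N}=\kappa Y.
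\]
Indeed, $|\cdot|^{4-N}$ is a multiple of the fundamental solution of $\Delta^2$, so the first convolution is a multiple of $U$ by Liouville's theorem. The behavior at infinity identifies the factor. The second identity follows by applying $-\Delta/(4m)$. After a change of variables, these identities give, for all $\mu>0$ and $\sigma\in\R^N$,
\begin{equation}\label{pot}
\int_{\R^N}\Theta\,U_{\mu,\sigma}^p\,dy=\kappa\big(A\mu^m+B\mu^{-m}U(\sigma)+D\mu^{-m-2}Y(\sigma)\big).
\end{equation}
Since $\nabla U=-mU\pi'$ and $mU+y\cdot\nabla U=-mU\pi^0$, we have
\[
\big(\nabla_\sigma,\ \partial_\mu-\sigma\cdot\nabla_\sigma\big)U_{\mu,\sigma}^p(y)\Big|_{\mu=1}=mp\,(U^p\pi)(y-\sigma).
\]
Apply this operator to \eqref{pot} at $(\mu,\sigma)=(1,\sigma_i)$, keeping $A,B,D$ fixed. The first component of the right side is $\kappa\,(B\nabla U+D\nabla Y)(\sigma_i)=\kappa F_i'$. The second is
\[
\kappa\big(mA-mBU(\sigma_i)-(m+2)DY(\sigma_i)-\sigma_i\cdot F_i'\big)=\kappa F_i^0 .
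\]
Hence the right side of \eqref{mom} equals $-\frac{2^N\kappa}{m}F_i(\zeta)+o(1)$, and the proposition holds with $b_N=2^N\kappa/m$.
\end{proof}

\end{document}
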